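\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Efficient Directed Search without Prices:\\ Public and Personalized Market Segmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when information alone can make a search market efficient. Buyers search among vertically differentiated sellers and bargain after meeting, and a planner controls only what each buyer knows beforehand. I characterize the attainable allocations by a single inequality. With a constant bargaining share, the first best is attainable in every market if and only if the elasticity of the meeting function is nonincreasing, as it is for CES and urn-ball meetings. It is then the unique equilibrium outcome when each buyer learns which sellers clear a personal quality cutoff. For every meeting function, I also find the exact fraction of first-best surplus that optimal public segmentation guarantees: it is $1-1/e$ for urn-ball meetings and never below $1/2$. Finally, in a dynamic economy with free entry, personalized information replaces the Hosios equality with an interval of efficient bargaining shares.
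\end{abstract}

\newpage
\allowdisplaybreaks

\section{Introduction}\label{sec:intro}

Intermediaries in search markets often show different things to different people. Employment agencies send job seekers individual lists of firms, recruiting platforms suggest different candidates to different employers, and marketplaces tailor the sellers they feature. These intermediaries usually do not set the terms of trade and cannot compel anyone to follow their advice. They do decide what each searcher knows when he chooses where to look.

Search theory suggests that this should not be enough for efficiency. A buyer who approaches a seller makes it harder for other buyers to trade with her. Posted prices can charge him for this congestion \citep{moen}, but prices negotiated after the meeting do so only under the equality identified by \citet{hosios}. \citet{mek} asks whether a planner can fill the gap by publicly segmenting sellers according to their quality. He finds that efficiency again requires a knife-edge condition, which fails even when buyers receive a constant share of surplus. This leaves a basic question open: is the inefficiency caused by the absence of posted prices, or by the fact that all buyers have the same information?

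To answer it, I keep the market of \citet{mek} and let the planner choose a separate segmentation for each buyer. The planner cannot use transfers, alter bargaining, or prevent a buyer from approaching any seller. Public segmentation is the special case in which everyone is told the same thing.

The first set of results shows that the absence of prices need not be an obstacle. An allocation can be sustained exactly when the average buyer does at least as well as he would by searching at random, and no segmentation has two different equilibrium allocations. The Hosios equality therefore becomes an inequality. With a constant bargaining share, the first best satisfies this inequality in every market if and only if the elasticity of the meeting function is nonincreasing. In that case it is enough to give each buyer a quality cutoff and tell him which sellers clear it. For arbitrary type-dependent bargaining shares, I characterize the constrained-efficient allocation up to two scalar multipliers.

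The reason is that a falling elasticity makes the sellers whom the planner wants visited most often also the most rewarding to visit. Fully informed buyers would crowd these sellers until the reward disappeared. A buyer who knows only which sellers clear his cutoff cannot single them out, and he has no wish to go below the cutoff.

The second set of results measures what is lost when information must be public. For each meeting function and a constant bargaining share, I compute the worst-case ratio of the surplus under the best public segmentation to first-best surplus. It is determined by one value of the convex envelope of the reciprocal of a buyer's meeting probability. The ratio is $1-1/e$ for urn-ball meetings and $\max\{1/2,2^{-1/\rho}\}$ for CES meetings with parameter $\rho$. Personalization recovers the entire loss in these cases, so it can double surplus relative to the best public policy.

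The last result concerns entry, the margin for which the Hosios condition was originally derived. In a Diamond--Mortensen--Pissarides economy with heterogeneous sellers, information can make both the number of entrants and their allocation efficient if and only if the bargaining share lies in an interval, whose endpoints I identify. When the elasticity is strictly decreasing, this interval has positive length, while public segmentation is inefficient at every bargaining share.

\subsection{Related Literature}

The closest paper is \citet{mek}, from which I take the environment and the first-best benchmark. Following \citet{bbm}, he allows arbitrary public segmentations. With a constant bargaining share, he characterizes the optimal ones and gives conditions under which they are perfect or binary. He does not consider personalized information, entry, or the size of the remaining inefficiency.

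Efficiency in search is usually obtained through posted prices, as surveyed by \citet{wright}, or through a suitable bargaining share, as in \citet{hosios} and \citet{mangin}. Without price commitment, \citet{menzio} finds that cheap talk followed by bargaining directs search only imperfectly, while \citet{kim} obtain efficiency when trade is by first-price auction. \citet{lester} and \citet{rabinovich} study price posting when some searchers are exogenously better informed than others. Here the differences in information are the policy instrument. Other work on platforms designs what agents learn after meeting \citep{romanyuk} or controls meeting rates directly \citep{immorlica}, and \citet{behaghel} evaluate personalized job-search recommendations in the field.

The idea that private signals can relieve congestion when public ones cannot comes from the literature on routing games, notably \citet{das}. \citet{ambrogio} give conditions under which private signals attain the optimum in networks with affine delays, and \citet{koessler} study full implementation in nonatomic games. Proposition~\ref{prop:impl} adapts standard tools from this literature: obedience constraints \citep{bm}, a rotation device for distributing recommendations (see Example 1 of \citealp{ambrogio}), and uniqueness through monotonicity. What is particular to search is that obedience reduces to one inequality, whose sign is governed by the elasticity of the meeting function.

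Finally, a guarantee of one half for fully informed agents is familiar from \citet{vetta} and \citet{kleinberg}, and \citet{nachbar} bound the value of private over public signals by the price of anarchy. Proposition~\ref{prop:public} instead gives the exact guarantee of the optimal public signal for each meeting function. Its proof uses the price duality of \citet{dm} and \citet{dk}.

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:fb} recalls the first best. Section~\ref{sec:eq} characterizes the equilibrium allocations. Section~\ref{sec:eff} contains the results on efficiency, and the Appendix collects the proofs.

\section{Model}\label{sec:model}

A unit mass of identical buyers, indexed by $i\in[0,1]$, faces a mass $k>0$ of sellers. Each agent can trade once. A seller's type $\theta\in\Theta=[0,1]$ is the surplus from trading with her. Types follow an absolutely continuous distribution $\mu$ with CDF $F$, and I call $(k,\mu)$ a \emph{market}. To allow the planner to randomize, each seller also carries a payoff-irrelevant tag $\xi$, which is uniform on $[0,1]$ and independent of $\theta$. I write $\omega=(\theta,\xi)$, and $\E$ denotes an average over sellers.

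\subsection{Market segmentation}

A \emph{segmentation} is a measurable map $(i,\omega)\mapsto\sigma_i(\omega)\in[0,1]$. The map is common knowledge, but before meeting seller $\omega$, buyer $i$ observes only her label $\sigma_i(\omega)$. The sellers who share a label form one of his \emph{submarkets}. The segmentation is \emph{public} if $\sigma_i$ does not depend on $i$. Because of the tag, public segmentations generate every distribution of posteriors that averages to $\mu$.

A buyer chooses one of his submarkets, possibly at random, and searches at random within it. His strategy is thus a density $\psi_i(\omega)\ge0$ with $\E[\psi_i]=1$ that depends on $\omega$ only through $\sigma_i(\omega)$. Strategy profiles are jointly measurable in the buyer and the label. Note that random search over the whole market, $\psi_i\equiv1$, is always available. The \emph{tightness} at seller $\omega$ is
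\[
\tau(\omega)\coloneqq\frac1k\int_0^1\psi_i(\omega)\,di.
\]
A measurable function $\tau\ge0$ is \emph{feasible} if
\begin{equation}\label{eq:feas}
k\,\E[\tau]=1.
\end{equation}

\subsection{Bilateral meeting functions}

A seller with tightness $t$ meets a buyer with probability $m(t)$, and a buyer directed to her meets her with probability $q(t)\coloneqq m(t)/t$. Under a public segmentation, this is the usual meeting function within each submarket. In general, it amounts to applying the meeting function within each group of sellers whom no buyer can tell apart.

\begin{assumption}
The function $m:\mathbb R_+\to\mathbb R_+$ is continuously differentiable, strictly increasing and strictly concave, and $m(t)\le\min\{1,t\}$.
\end{assumption}

Let $\alpha\coloneqq m(\infty)$ and $\beta\coloneqq m'(0)$, and set $q(0)=\beta$. Then $q$ is continuous and strictly decreasing. Define
\[
h(t)\coloneqq\frac1{q(t)}\qquad\text{and}\qquad\varepsilon(t)\coloneqq\frac{m'(t)}{q(t)}.
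\]
The function $\varepsilon$ is the elasticity of $m$. It is continuous, with $\varepsilon(0)=1$ and $0<\varepsilon(t)<1$ for $t>0$.

The leading examples, written with $\alpha=\beta=1$, are the CES function $t/(1+t^\rho)^{1/\rho}$ with $\rho>0$ and the two urn-ball functions $1-e^{-t}$ and $t(1-e^{-1/t})$. Their elasticities are
\[
\frac1{1+t^\rho},\qquad\frac{t}{e^t-1},\qquad\text{and}\qquad1-\frac{1/t}{e^{1/t}-1},
\]
all of which are strictly decreasing.

\subsection{Trade decisions}

A buyer who meets a seller learns her type, and the two trade. The buyer receives a share $\lambda(\theta)$ of the surplus, where $\lambda:\Theta\to(0,1]$ is measurable. Given $\tau$, a buyer's payoff from being directed to seller $\omega$ and total surplus are
\[
v(\omega)\coloneqq\lambda(\theta)\,\theta\,q(\tau(\omega))\qquad\text{and}\qquad W(\tau)\coloneqq k\,\E[\theta\,m(\tau)].
\]

\section{First-Best Allocation}\label{sec:fb}

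The first best maximizes $W(\tau)$ subject to \eqref{eq:feas}. As in Propositions 1 and 2 of \citet{mek}, the solution is
\[
\tau^{FB}(\theta)=\argmax_{t\ge0}\,\{\theta m(t)-\eta t\},
\]
where $\eta\in(0,\beta)$ is chosen to satisfy \eqref{eq:feas}. Indeed, every feasible $\tau$ has $W(\tau)=\eta+k\E[\theta m(\tau)-\eta\tau]$, so $\tau^{FB}$ is optimal and any other solution equals it almost everywhere. Let $W^{FB}\coloneqq W(\tau^{FB})$.

Types $\theta\le\eta/\beta$ are \emph{inactive} and receive no buyers. The remaining types are \emph{active} and satisfy $\theta m'(\tau^{FB}(\theta))=\eta$. Hence $\tau^{FB}$ is continuous, bounded, and strictly increasing over the active types. At the first best, a buyer's payoff from a type-$\theta$ seller is
\begin{equation}\label{eq:vfb}
v^{FB}(\theta)=\begin{cases}\beta\lambda(\theta)\theta&\text{if }\theta\le\eta/\beta,\\[4pt]\dfrac{\eta\,\lambda(\theta)}{\varepsilon(\tau^{FB}(\theta))}&\text{if }\theta>\eta/\beta.\end{cases}
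\end{equation}

\section{Search Equilibrium}\label{sec:eq}

\begin{definition}
A search equilibrium of a segmentation is a strategy profile in which almost every buyer $i$ maximizes $\E[\psi_iv]$ over his strategies, taking as given the tightness generated by the profile.
\end{definition}

For public segmentations, this is the equilibrium concept of \citet{mek}. Call $\tau$ \emph{implementable} if some segmentation has a search equilibrium in which type and tightness have the same joint distribution as $(\theta,\tau)$.

\begin{proposition}\label{prop:impl}
Every implementable $\tau$ is feasible and satisfies
\begin{equation}\label{eq:ob}
k\,\E[\tau v]\ \ge\ \E[v].
\end{equation}
Conversely, every bounded and feasible $\tau$ that satisfies \eqref{eq:ob} is implementable by a segmentation that gives each buyer two labels and all buyers the same payoff. Moreover, any two search equilibria of the same segmentation have the same tightness almost everywhere.
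\end{proposition}

The left-hand side of \eqref{eq:ob} is the average buyer's payoff, and the right-hand side is the payoff from random search. To see why nothing else matters, give each buyer a list that includes each seller with probability proportional to her intended tightness. If searching on the list is better than searching at random, it is also better than searching off the list, which is the buyer's only other submarket.

By \eqref{eq:feas}, condition \eqref{eq:ob} is equivalent to $\cov(\tau,v)\ge0$. Public segmentation is far more restrictive, since it requires a buyer's expected payoff to be the same in every submarket that attracts buyers.

\section{Efficiency of Search Equilibrium}\label{sec:eff}

\subsection{A Hosios inequality}

Perfect public segmentation attains the first best only if $v^{FB}$ is constant over the active types. By \eqref{eq:vfb}, this requires the bargaining share to be proportional to the elasticity, which is the Hosios condition in Proposition 4 of \citet{mek}. With personalized information, it is enough that $v^{FB}$ be nondecreasing.

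Define a distribution of cutoffs by
\[
G(x)\coloneqq k\,\E\big[\tau^{FB}(\min\{\theta,x\})\big],\qquad x\in\Theta,
\]
and let $\hat\theta_i$ be its $i$-quantile. The \emph{cutoff segmentation} tells buyer $i$ only whether a seller has $\theta\ge\hat\theta_i$.

\begin{proposition}\label{prop:fb}
The first best is implementable if and only if $\cov(\tau^{FB},v^{FB})\ge0$. Furthermore:
\begin{enumerate}[(i)]
\item Suppose that $v^{FB}$ is nondecreasing, which holds whenever $\lambda$ is nondecreasing and $\varepsilon$ is nonincreasing. Then $\tau^{FB}$ is the unique equilibrium tightness of the cutoff segmentation. The same is true if each buyer $i$ observes $\min\{\theta,\hat\theta_i\}$.
\item If $\lambda$ is constant, the first best is implementable in every market if and only if $\varepsilon$ is nonincreasing.
\end{enumerate}
\end{proposition}

In particular, with CES or urn-ball meetings, information alone attains the first best for every type distribution, every ratio of sellers to buyers, and every constant bargaining share. The planner does not need to know that share, because $G$ does not depend on it.

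The last sentence of Point (i) shows that secrecy is not essential. Suppose that buyer $i$ arrives at time $i$ and must choose where to search on arrival, with all meetings taking place at the end. The planner can then publish the types of sellers one after another, starting from the bottom and reaching $\hat\theta_i$ at time $i$. Each buyer sees the entire public record and searches among the sellers not yet revealed. A single public disclosure process is therefore efficient, provided that buyers cannot wait for more of it.

\subsection{Constrained-efficient market segmentation}

When $\lambda$ falls quickly in $\theta$, buyers prefer sellers whom the planner does not, and the first best may violate \eqref{eq:ob}. Call $\tau$ \emph{constrained-efficient} if it maximizes $W$ among implementable tightness functions. For public segmentations and general $\lambda$, \citet{mek} regards the corresponding problem as largely intractable. With personalized segmentations, it can be solved one type at a time.

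\begin{proposition}\label{prop:sb}
Suppose that $\lambda(\theta)\theta$ is not almost everywhere constant.\footnote{Otherwise \eqref{eq:ob} reads $\cov(\tau,q(\tau))\ge0$, which forces $\tau=1/k$.} A constrained-efficient tightness function exists. There are $\hat\eta>0$ and $\zeta\ge0$ such that $\tau$ is constrained-efficient if and only if it is feasible, it satisfies \eqref{eq:ob} with equality if $\zeta>0$ and as an inequality otherwise, and almost everywhere
\begin{equation}\label{eq:virtual}
\tau(\omega)\in\argmax_{t\ge0}\Big\{\theta m(t)+\zeta\lambda(\theta)\theta\Big(m(t)-\frac{q(t)}k\Big)-\hat\eta t\Big\}.
\end{equation}
If $q$ is convex, the maximizer is unique, so tightness depends only on the seller's type.
\end{proposition}

The term multiplied by $\zeta$ is the only distortion. It favors sellers who leave a large payoff to buyers, for two reasons. Sending buyers to them raises the average buyer's payoff, and crowding them makes random search less attractive.

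\subsection{The cost of public information}

Let us now return to public segmentations and a constant bargaining share. Let $W^P$ be the supremum of equilibrium surplus over all public segmentations, and define
\[
R(m)\coloneqq\max\big\{\beta a+\alpha b:\ a+bt\le h(t)\text{ for all }t\ge0\big\}.
\]
When $\alpha=\beta=1$, this is the convex envelope of $t/m(t)$ evaluated at $t=1$.

\begin{proposition}\label{prop:public}
Suppose that $\lambda$ is constant. For every meeting function,
\[
\inf_{(k,\mu)}\frac{W^P}{W^{FB}}=\frac1{R(m)}\ \ge\ \frac12.
\]
If $h$ is convex, this ratio equals $m(\alpha/\beta)/\alpha$. If $h$ is concave, it equals $1/2$.
\end{proposition}

For both urn-ball functions, $h$ is convex and the ratio is $1-1/e$.\footnote{For $1-e^{-t}$, we have $h(t)=t/2+(t/2)\coth(t/2)$, which is convex because $x\coth x$ is. The other urn-ball function has reciprocal meeting probability $t\,h(1/t)$, and this transformation preserves convexity.} For the CES function, $h(t)=(1+t^\rho)^{1/\rho}$, so the ratio is $2^{-1/\rho}$ when $\rho\ge1$ and $1/2$ when $\rho\le1$. Together with Proposition~\ref{prop:fb}, this says that personalization can raise surplus above the best public policy by about $58$ percent under urn-ball meetings and by $100$ percent under CES meetings with $\rho\le1$. Neither figure can be exceeded.

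The worst markets contain a few outstanding sellers and many ordinary ones. The planner would match nearly all the outstanding sellers using a small fraction of the buyers, and send everyone else to the ordinary sellers. A public signal cannot do both. If it singles out the outstanding sellers, buyers queue for them until the advantage is gone, and if it dilutes them, many go unmatched. The main part of the proof shows that no other market does worse, whatever the shape of $h$. It does so without solving for the optimal segmentation.

\subsection{Free entry and the Hosios interval}

Consider now a Diamond--Mortensen--Pissarides version of the market \citep{pissarides}, in which buyers are firms and sellers are workers. Time is discrete, and the discount factor is $\delta\in[0,1)$. In each period, an infinite measure of new potential buyers arrives. Each observes his own segmentation of the unmatched sellers and decides whether to search at a cost $c>0$. Buyers who do not meet a seller leave with nothing.

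A match with a type-$\theta$ seller yields $\theta$ in every period, starting in the period in which it forms. At the end of each period it dissolves with probability $\chi\in(0,1]$, in which case the buyer leaves and the seller searches again. Match surplus is divided by Nash bargaining, with share $\ell\in(0,1]$ going to the buyer. Let $\gamma\coloneqq\delta(1-\chi)$, and assume that $\beta\theta>(1-\gamma)c$ for a positive measure of types, so that some entry is efficient.

The Appendix verifies that the efficient tightness $\tau^E(\theta)$ maximizes $m(t)S^E(\theta)-ct$, where $S^E(\theta)$ solves
\begin{equation}\label{eq:SE}
(1-\gamma)S+\gamma\max_{t\ge0}\{m(t)S-ct\}=\theta.
\end{equation}
In the efficient steady state, a fraction $\chi/(\chi+(1-\chi)m(\tau^E(\theta)))$ of type-$\theta$ sellers is searching. Let $\pi$ be the resulting type distribution of searching sellers. When sellers anticipate $\tau^E$ in future periods, a buyer's gross payoff from being directed to type $\theta$ is
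\begin{equation}\label{eq:vl}
v_\ell(\theta)=\frac{\ell\,\theta\,q(\tau^E(\theta))}{1-\gamma+\gamma(1-\ell)m(\tau^E(\theta))}.
\end{equation}
A segmentation \emph{implements the efficient steady state} if, given these payoffs, some optimal entry and search decisions generate the tightness $\tau^E$.

\begin{proposition}\label{prop:entry}
There is a unique $\underline\ell\in(0,1)$ with $\E_\pi[\tau^E(v_{\underline\ell}-c)]=0$. Let $\overline\ell$ be the largest $\ell\in[0,1]$ with $\E_\pi[v_\ell]\le c$. Some segmentation implements the efficient steady state if and only if
\[
\underline\ell\le\ell\le\overline\ell.
\]
If $\varepsilon$ is strictly decreasing, then $\underline\ell<\overline\ell$, whereas no public segmentation implements the efficient steady state for any $\ell$.
\end{proposition}

The planner gives lists to the efficient number of potential buyers and tells the others nothing. The lower bound ensures that informed buyers are willing to enter, and the upper bound ensures that uninformed buyers are willing to stay out. Between the two, informed buyers earn a rent that free entry does not dissipate. Unlike Proposition~\ref{prop:fb}, this result does not assert that the equilibrium is unique.

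When $\chi=1$, the lower endpoint is the surplus-weighted average elasticity $\E[\theta m(\tau^E)\varepsilon(\tau^E)]/\E[\theta m(\tau^E)]$, which is the natural counterpart of the Hosios share. The interval above it can be wide. Take $\chi=1$, $m(t)=t/(1+t)$, uniform types, and $c=1/4$. Then $\tau^E(\theta)=(2\sqrt\theta-1)^+$, so $\E[\tau^E]=5/12$, $\E[\tau^Ev_\ell]=17\ell/96$, and $\E[v_\ell]=31\ell/96$. Information decentralizes the efficient allocation exactly when $\ell\in[10/17,\,24/31]$, or roughly between $0.59$ and $0.77$.

\newpage
\appendix
\section{Appendix}

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:impl}]\

(\emph{Necessity}): Feasibility follows from $\E[\psi_i]=1$. Since random search is available, almost every buyer has $\E[\psi_iv]\ge\E[v]$ in equilibrium. Integrating over $i$ gives \eqref{eq:ob}.
\medskip

(\emph{Sufficiency}): Let $\tau\le T$ be feasible and satisfy \eqref{eq:ob}. Split the tag into two independent uniform variables $\xi_1$ and $\xi_2$. Only the joint distribution of $(\theta,\tau)$ matters, so we may assume that $\tau$ is a function of $(\theta,\xi_1)$. Tell buyer $i$ whether a seller belongs to the list
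\[
L_i\coloneqq\big\{\omega:\ (\xi_2+i)\bmod1<\tau(\omega)/T\big\}.
\]
For each $i$, the variable $(\xi_2+i)\bmod1$ is uniform and independent of $(\theta,\xi_1)$. Hence $\E[\one_{L_i}]=1/(kT)$ and $\E[v\one_{L_i}]=\E[\tau v]/T$, where $v$ is evaluated at $\tau$.

Let every buyer search on his list, so that $\psi_i=kT\one_{L_i}$. Seller $\omega$ is on a fraction $\tau(\omega)/T$ of the lists, so the resulting tightness is $\tau$. Every buyer earns $k\E[\tau v]$. Since $\E[v]$ is a weighted average of the payoffs on and off the list, \eqref{eq:ob} implies that searching on the list is optimal.
\medskip

(\emph{Uniqueness}): Let $\psi$ and $\psi'$ be equilibria of the same segmentation, with tightness $\tau,\tau'$ and payoffs $v,v'$. For almost every $i$, we have $\E[(\psi_i-\psi_i')v]\ge0$ and $\E[(\psi_i'-\psi_i)v']\ge0$. Adding these and integrating over $i$, which is permitted because $v$ and $v'$ are bounded, yields
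\[
\E\big[\lambda(\theta)\theta\,(\tau-\tau')\big(q(\tau)-q(\tau')\big)\big]\ge0.
\]
As $q$ is strictly decreasing and $\lambda(\theta)\theta>0$ almost everywhere, $\tau=\tau'$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fb}]
The first statement follows from Proposition~\ref{prop:impl}, because $\tau^{FB}$ is bounded and $k\E[\tau v]-\E[v]=k\cov(\tau,v)$ for feasible $\tau$.
\medskip

(\emph{Point (i)}): If $\lambda$ is nondecreasing and $\varepsilon$ is nonincreasing, both branches of \eqref{eq:vfb} are nondecreasing. The first branch is at most $\eta\lambda(\eta/\beta)$, and the second is at least this number because $\varepsilon\le1$. So $v^{FB}$ is nondecreasing.

Now assume only that $v^{FB}$ is nondecreasing. Since $\tau^{FB}(0)=0$, Fubini's theorem gives $G(x)=k\int_0^x(1-F(z))\,d\tau^{FB}(z)$. Thus $G$ is a continuous CDF with $G(1)=k\E[\tau^{FB}]=1$, and $F(\hat\theta_i)<1$ for almost every $i$. Let buyer $i$ search above his cutoff, so that $\psi_i=\one_{[\theta\ge\hat\theta_i]}/(1-F(\hat\theta_i))$. For each $\theta$ with $F(\theta)<1$, and hence for $\mu$-almost every $\theta$, the resulting tightness is
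\[
\frac1k\int_0^\theta\frac{dG(x)}{1-F(x)}=\int_0^\theta d\tau^{FB}(x)=\tau^{FB}(\theta).
\]
Every seller above a buyer's cutoff offers him at least as much as every seller below it. His strategy is therefore optimal, whether or not he can distinguish the types below the cutoff. Uniqueness follows from Proposition~\ref{prop:impl}.
\medskip

(\emph{Point (ii)}): Let $\lambda\equiv\ell$. The ``if'' direction follows from Point (i). For the converse, suppose that $t_1<t_2$ and $\varepsilon(t_1)<\varepsilon(t_2)$. Then $t_1>0$. Set $\eta=m'(t_2)/2$ and $\theta_j=\eta/m'(t_j)$, so that $\eta/\beta<\theta_1<\theta_2=1/2$. Let $\tau(\theta)$ maximize $\theta m(t)-\eta t$. It is continuous, and $\tau(\theta_j)=t_j$.

For large $n$, let $\mu_n$ be uniform on the union of the two intervals of length $1/n$ centered at $\theta_1$ and $\theta_2$, and set $k_n=1/\E_{\mu_n}[\tau]$. Then $\tau$ is the first best of the market $(k_n,\mu_n)$. By \eqref{eq:vfb}, as $n\to\infty$,
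\[
\cov(\tau^{FB},v^{FB})\to\frac{\eta\ell}4(t_2-t_1)\Big(\frac1{\varepsilon(t_2)}-\frac1{\varepsilon(t_1)}\Big)<0.
\]
So the first best is not implementable for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sb}]
Write $y=\lambda(\theta)\theta$. Let $\Pi$ be the convex set of distributions of $(\theta,\tau)$ on $\Theta\times\mathbb R_+$ with first marginal $\mu$ and $\E[\tau]<\infty$. Each is generated by some function of $(\theta,\xi)$. Consider the problem
\begin{equation}\label{eq:relax}
\max_{\Pi}\ \E[\theta m(\tau)]\quad\text{s.t.}\quad\E\big[y\big(m(\tau)-q(\tau)/k\big)\big]\ge0,\qquad\E[\tau]\le1/k.
\end{equation}
The first constraint is \eqref{eq:ob}, so every implementable $\tau$ satisfies both constraints. The objective and the constraints are affine on $\Pi$.

The constraint set contains $\tau\equiv1/k$ and is tight by Markov's inequality. Under weak convergence, $\E[\tau]$ is lower semicontinuous. The other two functionals are continuous, because $m$ and $q$ are bounded and continuous, the first marginal is fixed, and $y$ can be approximated in $L^1(\mu)$ by continuous functions. Hence \eqref{eq:relax} has a solution.

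Both constraints can be made slack. For $\tau_n=\big(1+(y-\E[y])/n\big)/k$, we have $\E[\tau_n]=1/k$ and
\[
kn\,\E\big[y\big(m(\tau_n)-q(\tau_n)/k\big)\big]=\E\big[y\,q(\tau_n)(y-\E[y])\big]\to q(1/k)\operatorname{Var}(y)>0.
\]
It suffices to fix a large $n$ and scale $\tau_n$ down slightly.

By the Lagrange multiplier theorem for convex programs with a strictly feasible point \citep[Sections 8.3 and 8.4]{luenberger}, there are $\zeta,\hat\eta\ge0$ with the following property. A distribution solves \eqref{eq:relax} if and only if it satisfies the constraints and complementary slackness, and maximizes $\E[\mathcal L(\theta,\tau)]$ over $\Pi$, where $\mathcal L(\theta,t)$ is the expression in braces in \eqref{eq:virtual}.

If $\hat\eta=0$, then $\mathcal L$ is strictly increasing in $t$ for $\theta>0$, so replacing $\tau$ by $\tau+1$ would improve on any maximizer. Hence $\hat\eta>0$, and every solution satisfies \eqref{eq:feas}. Since $m$ and $q$ are bounded, $\mathcal L(\theta,\cdot)$ has maximizers, and they are bounded uniformly in $\theta$. The smallest one is measurable in $\theta$, so maximizing $\E[\mathcal L]$ is equivalent to \eqref{eq:virtual}.

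Every solution of \eqref{eq:relax} is thus bounded almost everywhere, and so it is implementable by Proposition~\ref{prop:impl}. The solutions of \eqref{eq:relax} are therefore exactly the constrained-efficient ones. If $q$ is convex, $\mathcal L(\theta,\cdot)$ is strictly concave for $\theta>0$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:public}]
Let $\lambda\equiv\ell$. Replacing $m(t)$ by $m(\alpha t/\beta)/\alpha$ and $k$ by $k\alpha/\beta$ preserves equilibrium strategies and divides every surplus by $\beta$. It replaces $h(t)$ by $\beta h(\alpha t/\beta)$, and so it preserves $R\coloneqq R(m)$. We may therefore assume that $\alpha=\beta=1$.

Then $h$ is continuous and strictly increasing with $h(0)=1$, while $h(t)/t=1/m(t)$ decreases to $1$. Consequently,
\begin{equation}\label{eq:h}
h(t)\ge\max\{1,t\}\qquad\text{and}\qquad h(\kappa t)\le\max\{1,\kappa\}\,h(t)\quad\text{for all }\kappa,t\ge0.
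\end{equation}
For the same reason, $\kappa h(t)\le h(\kappa t)$ when $\kappa\le1$.

Every line $a+bt$ below $h$ has $a\le1$ and $b\le1$, and the constant $1$ is such a line. So the maximum defining $R$ is attained, and $1\le R\le2$. If $h$ is convex, its tangent at $t=1$ gives $R=h(1)=1/m(1)$. If $h$ is concave, its slope is never below its asymptotic slope of $1$, so $h(t)\ge1+t$ and $R=2$. It remains to show that the infimum equals $1/R$.

Let $\phi(x)=0$ for $x\le1$ and $\phi(x)=h^{-1}(x)$ for $x>1$. Then $\phi$ is continuous and nondecreasing, and $s\ge\phi(x)$ implies $x\le h(s)$. The first lemma restates Proposition 3 of \citet{mek} for this case.

\begin{lemma}\label{lem:public}
Let $\sigma$ be a public segmentation, and let $x=\E[\theta\mid\sigma]$. Then $\sigma$ has a search equilibrium, and its tightness is $\phi(x/w)$, where $w>0$ is the equilibrium surplus.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:public}]
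The map $w\mapsto k\E[\phi(x/w)]$ is continuous, tends to infinity as $w\to0$, and vanishes at $w=1$. Choose $w$ at which it equals $1$, and let every buyer use the density $k\tau$ with $\tau=\phi(x/w)$. A submarket yields $\ell xq(\tau)$, which equals $\ell w$ if $\tau>0$ and is at most $\ell w$ otherwise. So this is an equilibrium, and its surplus is $k\E[\tau\,xq(\tau)]=w$. Uniqueness follows from Proposition~\ref{prop:impl}.
\end{proof}

\begin{lemma}\label{lem:chord}
Let $(r_1,z_1),(r_2,z_2)\in\mathbb R_+^2$ satisfy $r_1\le1<r_2$, $z_1\le1$, and $z_2\le r_2$. If the segment joining them lies weakly below the graph of $h$, then each of its points $(r,z)$ satisfies $z\le R\max\{1,r\}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:chord}]
Let $a+bt$ be the line through the two points. If $b<0$, then $z\le z_1\le1$. If $a<0$, then $r>0$ and $(a+bt)/t$ is increasing, so $z/r\le z_2/r_2\le1$. In both cases the claim follows from $R\ge1$.

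Suppose that $a,b\ge0$. The line lies below $h$ on $[r_1,r_2]$ by hypothesis. For $t\le r_1$, we have $a+bt\le z_1\le1\le h(t)$. For $t\ge r_2$, we have $a+bt\le tz_2/r_2\le t\le h(t)$. Thus the whole line lies below $h$, so $a+b\le R$ and $z=a+br\le R\max\{1,r\}$.
\end{proof}

\noindent\textbf{The guarantee.} Fix a market. By Lemma~\ref{lem:public}, every public segmentation has surplus $0<w\le W^P$, and hence
\begin{equation}\label{eq:budget}
k\,\E[\phi(x/W^P)]\le k\,\E[\phi(x/w)]=1.
\end{equation}

I use Theorem 2 of \citet{dk}, which states the following. If $V$ is bounded and upper semicontinuous on $\Delta(\Theta)$, then the largest expectation of $V$ over distributions of posteriors averaging to $\mu$ equals the infimum of $\int p\,d\mu$ over Lipschitz functions $p$ with $\int p\,d\nu\ge V(\nu)$ for all $\nu\in\Delta(\Theta)$.

Apply this to $V(\nu)=\phi(\E_\nu[\theta]/W^P)$. By \eqref{eq:budget}, for each $n\ge1$ there is a Lipschitz function $p$ such that
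\begin{equation}\label{eq:price}
k\,\E[p(\theta)]\le1+\frac1n\qquad\text{and}\qquad\E_\nu[p]\ge\phi\Big(\frac{\E_\nu[\theta]}{W^P}\Big)\quad\text{for all }\nu\in\Delta(\Theta).
\end{equation}
Taking $\nu$ to be a point mass shows that $p\ge0$ and $\theta/W^P\le h(p(\theta))$.

Let $C$ be the set of pairs $(r,z)\in\mathbb R_+^2$ for which some nonnegative measure $\nu$ on $\Theta$, with total mass at most one, satisfies
\[
\int p\,d\nu\le r\qquad\text{and}\qquad\int\frac\theta{W^P}\,d\nu\ge z.
\]
The set $C$ is convex. It also lies below the graph of $h$. To see this, write $\nu=\kappa\hat\nu$ with $\kappa\in[0,1]$ and $\hat\nu\in\Delta(\Theta)$. By \eqref{eq:price},
\[
z\le\kappa\,\frac{\E_{\hat\nu}[\theta]}{W^P}\le\kappa\,h(\E_{\hat\nu}[p])\le h(\kappa\E_{\hat\nu}[p])\le h(r).
\]

Now let $\tau=\tau^{FB}$, and let $Q(d\theta)=k\tau(\theta)\mu(d\theta)$ be the first-best distribution of buyers over seller types. For active types, define
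\[
r(\theta)\coloneqq\frac{p(\theta)}{\tau(\theta)}\qquad\text{and}\qquad z(\theta)\coloneqq\frac{\theta}{W^Ph(\tau(\theta))}.
\]
Their means under $Q$ are
\[
\bar r\le k\,\E[p]\le1+\frac1n\qquad\text{and}\qquad\bar z=\frac{k\,\E[\theta m(\tau)]}{W^P}=\frac{W^{FB}}{W^P}.
\]

These pairs have two properties. First, by \eqref{eq:h},
\[
z(\theta)\le\frac{h(p(\theta))}{h(\tau(\theta))}\le\max\{1,r(\theta)\}.
\]
Second, $(r(\theta),z(\theta))\in C$. The measure that puts mass $1/h(\tau(\theta))$ on $\theta$ establishes this, since $h(\tau)\ge1$ and $h(\tau)\ge\tau$. Averaging these measures shows that the conditional mean of $(r,z)$ on any event of positive $Q$-probability also belongs to $C$.

If $r\le1$ holds $Q$-almost surely, then $\bar z\le1$. If $r>1$ holds $Q$-almost surely, then $\bar z\le\bar r$. Otherwise, let $(r_1,z_1)$ and $(r_2,z_2)$ be the conditional means on $\{r\le1\}$ and $\{r>1\}$. The first property gives $z_1\le1$ and $z_2\le r_2$. By the second property, the segment joining them lies in $C$ and hence below $h$. This segment contains $(\bar r,\bar z)$, so Lemma~\ref{lem:chord} applies. In all three cases, $\bar z\le R(1+1/n)$. Letting $n\to\infty$ gives $W^{FB}\le R\,W^P$.
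\medskip

\noindent\textbf{Sharpness.} If $R=1$, there is nothing more to prove. Otherwise, let $a+bt$ be a line below $h$ with $a+b=R$. Since $a,b\le1$, both $a$ and $b$ are positive. Rescaling all types does not change $W^P/W^{FB}$, so types may be placed in any bounded interval.

For $N\ge2$, consider a market with a mass $N$ of ordinary sellers whose types are uniform on $[(1-1/N)a,\,a]$, and a mass $1/N$ of outstanding sellers whose types are uniform on $[bN,\,a+bN]$. In this market, $k\E[(\theta-a)^+]\le b$.

Take any public segmentation, with surplus $w$. By Lemma~\ref{lem:public}, wherever $\tau>0$ we have $x=wh(\tau)\ge w(a+b\tau)$. Thus $bw\tau\le(x-aw)^+$ everywhere. Feasibility and Jensen's inequality give
\[
bw\le k\,\E[(x-aw)^+]\le k\,\E[(\theta-aw)^+].
\]
If $w>1$, the right-hand side is at most $b$, which is a contradiction. Hence $W^P\le1$.

The planner can instead spread a mass $N^{-1/2}$ of buyers evenly over the outstanding sellers, and the remaining buyers evenly over the ordinary sellers. Therefore
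\[
W^{FB}\ge b\,m(\sqrt N)+a\Big(1-\frac1N\Big)\Big(1-\frac1{\sqrt N}\Big)q\Big(\frac1N\Big),
\]
and the right-hand side converges to $a+b=R$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entry}]\

(\emph{Efficient allocation}): Since entry is unlimited, the planner's problem separates across sellers. Fix $\theta$. Let $V$ be the social value of a seller who is about to search, and let $J$ be that of a match that is about to produce. The Bellman equations are
\[
V=\max_{t\ge0}\{m(t)J+(1-m(t))\delta V-ct\},\qquad J=\theta+\delta(1-\chi)J+\delta\chi V.
\]
Write $S=J-\delta V$ and $M(S)=\max_{t\ge0}\{m(t)S-ct\}$. The first equation becomes $(1-\delta)V=M(S)$. The second becomes $S=\theta+\gamma(S-M(S))$, which is \eqref{eq:SE}.

The function $M$ is continuous and nondecreasing, with $M(0)=0$. So \eqref{eq:SE} has a unique solution $S^E(\theta)\ge0$, which is continuous and strictly increasing in $\theta$. Because $J-\delta V=S^E\ge0$ and $J-V=S^E-M(S^E)\ge0$, the planner never gains by refusing or dissolving a match.

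It follows that $\tau^E$ is bounded, that it vanishes exactly when $\beta\theta\le(1-\gamma)c$, and that it is strictly increasing over the remaining, active, types. For an active type, $m'S^E=c$ and $M(S^E)=(1-\varepsilon)mS^E$, where $m$, $m'$, $q$ and $\varepsilon$ are evaluated at $\tau^E(\theta)$. Substituting into \eqref{eq:SE} gives
\begin{equation}\label{eq:c}
c=\frac{\varepsilon\,\theta\,q}{1-\gamma+\gamma(1-\varepsilon)m}.
\end{equation}

(\emph{Bargaining}): Let $U$ be the private value of a seller who is about to search. The joint private value of a match satisfies $J=\theta+\delta(1-\chi)J+\delta\chi U$, and the surplus from agreement is $S=J-\delta U$. Nash bargaining gives $(1-\delta)U=(1-\ell)mS$. Hence $S=\theta/(1-\gamma+\gamma(1-\ell)m)\ge0$, and the buyer's payoff $\ell qS$ is \eqref{eq:vl}.

For $\theta>0$, this payoff is continuous and strictly increasing in $\ell\in[0,1]$. Comparing \eqref{eq:vl} with \eqref{eq:c} shows that
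\begin{equation}\label{eq:sign}
v_\ell(\theta)-c\ \text{ has the sign of }\ \ell-\varepsilon(\tau^E(\theta))\quad\text{for active }\theta.
\end{equation}
For inactive types, $v_\ell(\theta)=\ell\beta\theta/(1-\gamma)\le\ell c$.

The functions $A(\ell)\coloneqq\E_\pi[\tau^E(v_\ell-c)]$ and $B(\ell)\coloneqq\E_\pi[v_\ell]-c$ are continuous and strictly increasing. Both are negative at $\ell=0$, and $A(1)>0$ by \eqref{eq:sign}. So $\underline\ell\in(0,1)$ and $\overline\ell$ are well defined, and $\underline\ell\le\ell\le\overline\ell$ is equivalent to $A(\ell)\ge0\ge B(\ell)$.
\medskip

(\emph{Only-if direction}): Each entrant's gross payoff must be at least $c$. Integrating over entrants gives $A(\ell)\ge0$. Only a finite measure of potential buyers enters, and each of the others could enter and search at random. Hence $B(\ell)\le0$.
\medskip

(\emph{If direction}): Select as many potential buyers as the efficient allocation requires, and index them uniformly by $[0,1]$. Give them the lists from the proof of Proposition~\ref{prop:impl}, constructed from $\tau^E$ on the pool of searching sellers. Give all other potential buyers a constant label.

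If the selected buyers search on their lists and nobody else enters, tightness is $\tau^E$. A selected buyer's gross payoff is
\[
\frac{\E_\pi[\tau^Ev_\ell]}{\E_\pi[\tau^E]}\ \ge\ c\ \ge\ \E_\pi[v_\ell].
\]
So he is willing to enter, and he prefers his list to its complement. Any other potential buyer can only search at random, and so he is willing to stay out.
\medskip

(\emph{Strictly decreasing elasticity}): Since $A(\underline\ell)=0$, \eqref{eq:sign} implies that some active type has $\varepsilon(\tau^E(\theta))\le\underline\ell$. As $\varepsilon(0)=1>\underline\ell$, there is $t^*>0$ with $\varepsilon(t^*)=\underline\ell$.

By \eqref{eq:sign}, the product $(\tau^E-t^*)(v_{\underline\ell}-c)$ is strictly positive for every active type with $\tau^E\ne t^*$. It is also strictly positive for every inactive type, because then $v_{\underline\ell}\le\underline\ell c<c$. At most one type has $\tau^E=t^*$, and $\pi$ has no atoms. Therefore
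\[
0<\E_\pi[(\tau^E-t^*)(v_{\underline\ell}-c)]=A(\underline\ell)-t^*B(\underline\ell)=-t^*B(\underline\ell).
\]
Thus $B(\underline\ell)<0$, and by continuity $\overline\ell>\underline\ell$.

Finally, suppose that a public segmentation implements the efficient steady state. Tightness is then a function of the public label. Since $\tau^E$ is strictly increasing over the active types, the label reveals almost every active type. Entrants must earn at least $c$, and those who stay out have the same information and must be unable to earn more than $c$. Hence $v_\ell(\theta)=c$ for almost every active type. By \eqref{eq:sign}, this requires $\varepsilon(\tau^E(\theta))=\ell$, which holds for at most one active type. This is a contradiction.
\end{proof}

\end{document}
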